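# Characteristic evolution of conformal scattering without loss of order at null infinity

Claude

*Autonomous unpublished manuscript*

**Abstract.** We consider the scattering of massless scalar waves from $\mathcal I^-$ to $\mathcal I^+$ in Minkowski spacetime on a compactified double-null grid. With the known diamond stencils, spatial infinity reduces the outgoing radiation to first-order accuracy for multipoles $\ell\ge2$. We remove this loss by changing the two off-center weights of the stencil, at the same cost per cell. For free waves, the discrete scattering map is exact for every $\ell$. For the Pöschl–Teller (PT) potential, and for every nonnegative radial Schwartz potential, the error has an expansion in even powers of the grid spacing, uniformly on $\mathcal I^+$. Richardson extrapolation therefore reaches any order. For the defocusing cubic equation, with data of arbitrary size and no symmetry, the radiation converges uniformly at second order. All results are proved analytically, and no numerical experiments are reported.

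## I. Introduction

In Penrose's picture [1], a scattering process is a map from radiation on past null infinity $\mathcal I^-$ to radiation on future null infinity $\mathcal I^+$ [2,3]. A global computation of this map has to pass through spatial infinity $i^0$, where generic solutions are not smooth [4].

Several recent methods do so. Barrer and collaborators [5] evolve the linearized spin-2 field through Friedrich's cylinder, and derive conditions on the incoming radiation that ensure regularity there. Demirboğa and Zenginoğlu [6] match two hyperboloidal domains to a Penrose domain. In spherical symmetry they observe fourth-order convergence for linear problems, but only first order for the cubic equation.

The closest work is that of He, Tian and Zhang [7], who use a single compactified double-null grid with the Gundlach–Price–Pullin stencil [8] and an implicit variant. They observe second-order convergence for linear waves with $\ell=0,1$ and for spherically symmetric semi-linear waves. For $\ell\ge2$, their radiation on $\mathcal I^+$ converges only at first order. Extrapolation raises the $L_2$ rate to about $1.5$ and leaves the $L_\infty$ rate at $1$. They identify this as the main limitation of their method. The rates in [6,7] are measured, not proved.

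In this paper, we keep the grid and the four-point cell of [7] and choose weights for which the lattice equation obeys Huygens' principle exactly. We prove three results:

1. The free scattering map is reproduced exactly for every $\ell$.
2. Potential scattering converges at second order in the maximum norm on all of $\mathcal I^+$, for every $\ell$, and at any order after extrapolation.
3. Semi-linear scattering converges uniformly at second order on $\mathcal I^+$ without any symmetry.

No moment condition is imposed on the data.

The weights come from the theory of special functions. They form the Jacobi matrix of the $q$-ultraspherical polynomials at a root of unity, diagonalized by Spiridonov and Zhedanov [9] and appearing also in the compactified Ruijsenaars model [10]. The lowering operator used below is due to Askey and Wilson [11]. The mirror-symmetry argument for exact transmission is the one behind perfect state transfer [12], and a related discrete Euler–Poisson–Darboux equation appears in [13]. What is new here is the use of these weights for the Goursat problem through $i^0$, and the error analysis.

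Section II fixes the geometric setting. Section III introduces the stencil and proves its stability. Section IV treats free, PT and semi-linear scattering in turn, and Sec. V concludes. Three appendices contain supporting proofs.

## II. Geometric setup

Let $u=t-r=\tan(U/2)$ and $v=t+r=\tan(V/2)$, and put
$$T=\tfrac12(V+U),\qquad R=\tfrac12(V-U),\qquad \Omega=\cos T+\cos R .$$
Then $t=\sin T/\Omega$ and $r=\sin R/\Omega$. The compactified spacetime is the triangle $\mathcal D=\{-\pi\le U\le V\le\pi\}$. Here $\mathcal I^-$ is $U=-\pi$, $\mathcal I^+$ is $V=\pi$, $i^0$ is $R=\pi$, and $i^\pm$ are $U=V=\pm\pi$.

For $\psi=r\phi$, the equation $\Box\phi=\mathcal V(r)\phi+\lambda|\phi|^{p-1}\phi$ becomes
$$\mathcal L\psi:=\psi_{TT}-\psi_{RR}-\frac{\Delta_{S^2}\psi}{\sin^2R}=-\mathcal W\psi-\mathcal N(\psi),\tag{1}$$
$$\mathcal W=\frac{\mathcal V(r)}{\Omega^2},\qquad \mathcal N(\psi)=\frac{\lambda\,\Omega^{p-3}}{\sin^{p-1}R}|\psi|^{p-1}\psi .$$
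We consider the potential and the nonlinearity separately. The potential is a nonnegative radial Schwartz function on $\mathbb R^3$, such as $V_0\operatorname{sech}^2(r/\sigma)$ with $V_0>0$.

As in [6,7], $\mathcal R_-=\psi|_{\mathcal I^-}$ and $\mathcal R_+=-\psi|_{\mathcal I^+}$. The incoming field is Schwartz in $v$ and smooth on the sphere. Equivalently, $f(V)=\mathcal R_-(\tan(V/2))$ extends by zero to a smooth function of $V\in\mathbb R$. We suppress the azimuthal index, and call a function *flat* where all its derivatives vanish.

Kirchhoff's formula on the Einstein cylinder, projected on a spherical harmonic, gives the solution of $\mathcal L\psi=S$ with zero data:
$$(KS)_\ell(U,V)=\frac14\iint_Q P_\ell(z)\,S_\ell(U',V')\,dU'dV',\qquad z=\frac{\cos\tau-\cos R\cos R'}{\sin R\sin R'} .\tag{2}$$
Here $\tau=T-T'$ and $Q=[-\pi,U]\times[U,V]$. Within $\mathcal D$, the rectangle $Q$ is the set where $\tau,R,R'$ are the sides of a spherical triangle:
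$$|R-R'|\le\tau\le\min(R+R',\,2\pi-R-R').\tag{3}$$

The free solution is
$$\psi_0=\int_u^vP_\ell\Big(\frac{v'-t}{r}\Big)\,\partial_{v'}\mathcal R_-\,dv' .\tag{4}$$
As $r\to\infty$ with $t/r\in(-1,1)$ fixed, $r\psi_0\to-P_\ell'(-t/r)\int\mathcal R_-\,dv$. For $\ell\ge1$, $\psi_0$ is therefore generically of size $\pi-R$ near $i^0$ and not differentiable there. An $O(1)$ relative error in the last few cells is then an $O(\Delta)$ absolute error, where $\Delta$ is the grid spacing. This motivates a stencil that transports the singular part exactly.

## III. Numerical stencil for characteristic integration

### A. The stencil

Let $\Delta=2\pi/N$, $h=\Delta/2$ and $U_i=V_i=-\pi+i\Delta$. We write
$$[y]=\sin(yh),\qquad m=\ell+1 .$$
The point $(U_i,V_j)$ has $T=nh$ and $R=kh$, with $n=i+j-N$ and $k=j-i$. The cell centered at $(n,k)$ has corners $\mathrm N=(n+1,k)$, $\mathrm S=(n-1,k)$, $\mathrm E=(n,k+1)$ and $\mathrm W=(n,k-1)$.

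Call $k$ *active* for the multipole $\ell$ if $\ell<k<N-\ell$. At inactive points, including those on $\mathcal I^-$, we set $\psi_\ell=0$. At active points we prescribe $f$ on $\mathcal I^-$ and march with
$$\boxed{\;\Big(1+\frac{h^2}{2}\mathcal W_{\rm c}\Big)(\psi_{\rm N}+\psi_{\rm S})=w_{k+1/2}\,\psi_{\rm E}+w_{k-1/2}\,\psi_{\rm W}-h^2\mathcal N(\bar\psi)_\ell\;}\tag{5}$$
$$w_{k+1/2}^2=\frac{[k+\ell+1][k-\ell]}{[k][k+1]}=1-\frac{[\ell][\ell+1]}{[k][k+1]},\qquad 0\le w\le1 .\tag{6}$$
Here $\bar\psi=(\psi_{\rm E}+\psi_{\rm W})/2$, the coefficients of $\mathcal W$ and $\mathcal N$ are evaluated at the cell center, and $w=1$ for $\ell=0$. We denote the solution by $\psi^\Delta$.

Let $H$ be the symmetric tridiagonal matrix on the active sites with off-diagonal entries $w$ and zero diagonal. The free part of the stencil is $\mathcal L_h\psi=\psi_{\rm N}+\psi_{\rm S}-H\psi$.

For $\ell=1$, the explicit stencil of [7] has the coefficient $1-h^2/\sin^2R$. If $h^2$ is replaced by $\sin^2h$, the product of two neighboring coefficients is exactly $w^2_{k+1/2}$. This is consistent with the exceptional behavior of $\ell=1$ observed there.

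### B. Relation to the continuum equation

Put $x=\cos R$ and $\psi=\sin^m\!R\;\chi$. Then $\mathcal L\psi=\sin^m\!R\,L\chi$, where
$$L=\partial_T^2+\mathcal A,\qquad \mathcal A=-(1-x^2)\partial_x^2+(2m+1)x\partial_x+m^2 .$$
Differentiation in $x$ raises $\ell$ by one. Hence
$$\chi[F]=\partial_x^\ell\,\frac{F(V)-F(U)}{\sin R}$$
solves $L\chi=0$. Likewise, the polynomials $C_\omega=\partial_x^\ell(\sin\omega R/\sin R)$, for integers $\omega\ge m$, satisfy $\mathcal AC_\omega=\omega^2C_\omega$.

On the lattice, $\sin^mR$ is replaced by
$$g_h=\sin R\prod_{a=1}^\ell(\sin^2R-[a]^2)^{1/2}.$$
Equation (6) gives $\mathcal L_h(g_h\chi)=g_hL_h\chi$ at active sites, with
$$L_h\chi=\chi(T+h)+\chi(T-h)-M_\ell\chi,$$
$$M_\ell\chi=\frac{\sin(R+mh)\,\chi(R+h)+\sin(R-mh)\,\chi(R-h)}{\sin R}.$$
The coefficients of inactive neighbors vanish.

Finally, define an average $A_h$ by the divided difference
$$A_h\chi=\ell!\sum_{a=0}^\ell\frac{\Phi(x_a)}{\prod_{b\ne a}(x_a-x_b)},\qquad \partial_x^\ell\Phi=\chi,\qquad x_a=\cos\big(R+(2a-\ell)h\big).\tag{7}$$

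**Lemma 1.**

(a) $g_hA_h\chi[F]$ satisfies the free stencil in every active cell with $k<N-m$. For $k=N-m$, the residual is a multiple of $F(T+\pi)-F(T-\pi)$.

(b) The eigenvalues of $H$ are $2\cos\omega h$, $\omega=m,\dots,N-m$. The corresponding eigenvector has parity $(-1)^{\omega-m}$ under $k\to N-k$.

(c) On smooth functions of $(T,x)$, there are asymptotic expansions
$$A_h\sim1+h^2A_1+\cdots,\qquad L_hA_h\sim h^2A_hB_hL,\qquad B_h\sim1+h^2B_1+\cdots,$$
where $A_j,B_j$ are differential operators with coefficients polynomial in $x$.

*Proof.* Let
$$D\chi=\frac{\chi(R+h)-\chi(R-h)}{\cos(R+h)-\cos(R-h)} .$$
Then $DM_\ell=M_{\ell+1}D$. The coefficients of $\chi(R\pm2h)$ on the two sides agree on inspection. Those of $\chi(R)$ agree because $\sin(\theta+mh)+\sin(\theta-mh)=2\cos(mh)\sin\theta$ for $\theta=R\pm h$.

The operator $D$ lowers the degree $d$ of a polynomial in $x$ by one and multiplies its leading coefficient by $[d]/[1]$. Thus $D^\ell$ uses the nodes $x_a$ and annihilates degrees below $\ell$, so it is a nonzero multiple of $A_h\partial_x^\ell$.

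For $\ell=0$, the operator $L_h$ annihilates $(F(V)-F(U))/\sin R$. Applying $D^\ell$ proves (a) for $k<N-m$. As $R\uparrow\pi-mh$, the zero of $\sin(R+mh)$ meets the pole of $\Phi$ at $R=\pi$, which leaves the stated residual.

In the same way, $M_\ell A_hC_\omega=2\cos(\omega h)A_hC_\omega$. For $m\le\omega\le N-m$, the polynomial $A_hC_\omega$ has degree and parity $\omega-m$. These $N-2m+1$ polynomials are independent on the $N-2m+1$ active sites, which proves (b).

By the Hermite–Genocchi formula, $A_h\chi$ is an average of $\chi$ over the convex hull of the nodes. Its $j$th moment about $x$ is $O(h^j)$ and symmetric in the nodes, hence even in $h$ and polynomial in $x$. Taylor's theorem gives the expansion of $A_h$.

Define $B_h$ by expanding $(2\cos\nu h-2\cos\omega h)/[h^2(\omega^2-\nu^2)]$ in $h^2$ and replacing $\nu^2$ by $-\partial_T^2$ and $\omega^2$ by $\mathcal A$. The two sides of the second expansion agree on every $e^{i\nu T}C_\omega(x)$. Their coefficients are differential operators, so they agree identically. ∎

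### C. Stability

Write $H=2\cos\Theta$ and $G^n=\sin(n\Theta)/\sin\Theta$. The solution of $\mathcal L_h\psi=h^2S$ with zero data is
$$(K_hS)^n=h^2\sum_{n'<n}G^{n-n'}S^{n'},$$
where $S$ is extended by zero outside $\mathcal D$.

**Lemma 2.** For every $\ell$ and $n$,
$$\|G^ny\|_{\ell^2}\le2N\,\|y\sin R\|_{\ell^2}.\tag{8}$$
If $\psi$ satisfies (5) with $\mathcal N=0$ up to a residual $\rho$, then
$$\max|\psi|\le CN^\kappa\Big(\max|\rho|+\max_{\mathcal I^-}|\psi|\Big),\tag{9}$$
where $C$ and $\kappa$ depend only on $\mathcal V$.

*Proof.* Let $y$ be supported on the active sites. Since $0\le w\le1$,
$$\sum_k|y_k|^2-\sum_kw_{k+1/2}\operatorname{Re}(y_k\bar y_{k+1})\ \ge\ \frac12\sum_k(|y_{k+1}|-|y_k|)^2\ \ge\ \frac{h^2}{4\pi^2}\sum_k\frac{|y_k|^2}{\sin^2R}.\tag{10}$$
The last step is Hardy's inequality, applied from each end.

Take $y=y'+Hy'/2$, with $y'$ supported on one parity of $k$. This gives $\sin^2\Theta=1-H^2/4\ge h^2/(4\pi^2\sin^2R)$. Inverting this matrix inequality proves (8).

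Next, $\mathcal W=r^2\mathcal V/\sin^2R$ and $\partial_Tr=rt$. With $\varepsilon=\pi-|T|$, we have $\varepsilon\le2/(|t|-r)$ whenever $|t|>r$. Hence
$$\varepsilon|t|\le\pi r+2,\qquad|\partial_T\mathcal W|\le\frac{C}{\varepsilon\sin^2R}.\tag{11}$$

Extend $\mathcal W$ by zero and put $\beta=1+h^2\mathcal W/2$, which is bounded at the cell centers. Move the data into the residual of the first row of cells, and continue the recursion over all active $k$ for $|n|\le N$. Define
$$E^n=\sum_k\big(\beta^n_k|\psi^{n+1}_k|^2+\beta^{n-1}_k|\psi^n_k|^2\big)-\operatorname{Re}\langle\psi^{n+1},H\psi^n\rangle .$$
The stencil gives
$$E^n-E^{n-1}=\sum_k(\beta^n_k-\beta^{n-2}_k)|\psi_k^{n-1}|^2+\operatorname{Re}\langle\psi^{n+1}-\psi^{n-1},\rho^n\rangle .$$

By (11), $|\beta^n-\beta^{n-2}|\le Ch^2/(d_n\sin^2R)$, where $d_n=\max(1,N-|n-1|-1)$. Consecutive time levels occupy opposite parities of $k$ and $\beta\ge1$, so (10) applies to $E^n$. It follows that
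$$\sqrt{E^n}\le(1+C/d_n)\sqrt{E^{n-1}}+2N\|\rho^n\|_{\ell^2}.$$
Since $\sum_n1/d_n\le2\ln N+C$, this proves (9). ∎

No cutoff near $i^\pm$ is needed. The power $N^\kappa$ will be harmless, because we construct approximate solutions with residual $O(h^\infty)$, meaning $O(h^j)$ for every $j$.

## IV. Results

### A. Free propagation

**Theorem 1.** Let $\mathcal W=\mathcal N=0$. For every $\ell$, every $N$ and arbitrary grid data,
$$\mathcal R_+^\Delta(U_j)=(-1)^\ell\,\mathcal R_-(V_j),\qquad\ell<j<N-\ell .$$

*Proof.* The stencil determines each row $U=\text{const}$ from the previous one by marching in increasing $k$. It also determines each row from the next one by marching in decreasing $k$. The data therefore extend to a solution of $\psi^{n+1}+\psi^{n-1}=H\psi^n$ for all $n$.

By Lemma 1(b), this solution is a sum of eigenvectors multiplied by $e^{\pm i\omega nh}$. The map $(n,k)\to(n+N,N-k)$ multiplies each term by $(-1)^\omega(-1)^{\omega-m}=(-1)^{\ell+1}$. It also sends $(-\pi,V_j)$ to $(U_j,\pi)$. ∎

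This is the exact continuum relation. At the omitted nodes $f=O(h^\infty)$.

### B. Scattering off the PT potential

**Theorem 2.** Fix $\ell$, and let $\mathcal V\ge0$ be a radial Schwartz potential. There are Schwartz functions $e_1(u),e_2(u),\dots$, independent of $N$, such that for every $J\ge1$
$$\max_{0\le i\le N}\Big|\mathcal R^\Delta_+-\mathcal R_+-\sum_{j=1}^{J-1}\Delta^{2j}e_j\Big|(U_i)\le C_J\,\Delta^{2J}.\tag{12}$$
Let $\psi_0^\Delta$ be the discrete free solution. At the grid points of $\mathcal D$,
$$|(\psi^\Delta-\psi_0^\Delta)-(\psi-\psi_0)|\le C\Delta^2,\qquad|\psi^\Delta-\psi|\le\frac{C\Delta^2}{\pi-R}.\tag{13}$$

Thus Richardson extrapolation from $N,2N,\dots,2^{J-1}N$ has order $2J$ in the maximum norm on $\mathcal I^+$.

The proof uses two function spaces:

- $\mathscr S$ consists of the smooth functions of $(T,x)\in\mathbb R\times[-1,1]$ supported in $\mathcal D$.
- $\mathscr F$ consists of the smooth functions $F(V)$ that vanish for $V\le-\pi$ and equal a trigonometric polynomial of degree at most $\ell$ for $V\ge\pi$.

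Let $\hat K\sigma$ be the retarded solution of $L\chi=\sigma$. The following lemma is proved in Appendix A.

**Lemma 3.** Let $\sigma\in\mathscr S$ and $F\in\mathscr F$.

(a) $\hat K\sigma$ is smooth, vanishes for $U\le-\pi$, and is flat at $i^+$.

(b) The product of $\mathcal W$ with any derivative of $\hat K\sigma$ or $\chi[F]$ belongs to $\mathscr S$.

(c) $1+\mathcal W\hat K$ is invertible on $\mathscr S$.

*Proof of Theorem 2.* Following Strang's strategy [14], we build a discrete solution to all orders and then apply stability. Formal series are realized as functions by Borel's lemma.

*Step 1: the incoming wave.* Take $F=\Pi_hY$, where
$$\Pi_h(V)=\prod_{b=0}^\ell\sin\Big(\frac{V+\pi}{2}+\Big(b-\frac\ell2\Big)h\Big).$$
This function vanishes at $V=\pm\pi+(2a-\ell)h$ for $a=0,\dots,\ell$. The cells of $\mathcal D$ with $k=N-m$ are centered at precisely the times $T=(2a-\ell)h$. By Lemma 1(a), $g_hA_h\chi[F]$ therefore solves the free stencil throughout $\mathcal D$.

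On $\mathcal I^-$, the terms $F(U)$ in (7) vanish. Since $x_a-x_b=-2[a-b]\sin(R+(a+b-\ell)h)$, the factor $\Pi_h$ cancels:
$$A_h\chi[\Pi_hY]\big|_{\mathcal I^-}=\frac{\ell!}{(-2)^\ell}\sum_{a=0}^\ell\frac{Y(V+(2a-\ell)h)}{\prod_{b\ne a}[a-b]} .\tag{14}$$

This operator has constant coefficients. It annihilates $e^{i\nu_cV}$ for $\nu_c=c-(\ell+1)/2$, $c=1,\dots,\ell$, since the sum is then proportional to an $\ell$th divided difference of a polynomial of lower degree. Comparing leading coefficients, its symbol is
$$(-1)^\ell\prod_{c=1}^\ell\frac{i\,c\sin((\nu-\nu_c)h)}{[c]} .$$
Its expansion is thus $(-1)^\ell E_h\prod_c(\partial_V-i\nu_c)$, where $E_h=1+O(h^2)$ is a series in $h^2$ of constant-coefficient differential operators.

Because $f$ is flat at $V=\pm\pi$, the quotient $f/g_h$ has an expansion in $h^2$, uniform on the active points. Its coefficients are smooth and supported in $[-\pi,\pi]$. Choose a smooth $Z_h\sim(-1)^\ell E_h^{-1}(f/g_h)$ supported in this interval, and solve
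$$\prod_c(\partial_V-i\nu_c)\,Y_h=Z_h,\qquad Y_h=0\ \text{ for }V\le-\pi .$$

For $V\ge\pi$, the function $Y_h$ is a combination of the $e^{i\nu_cV}$. Hence $F_h=\Pi_hY_h\sim\sum_jh^{2j}F_j$ in $\mathscr F$. By construction, $g_hA_h\chi[F_h]=f+O(h^\infty)$ on $\mathcal I^-$, and $\sin^m\!R\,\chi[F_0]=\psi_0$.

*Step 2: the scattered wave.* Set
$$\psi^{\rm app}=g_hA_h\big(\chi[F_h]+\hat K\sigma_h\big),\qquad\sigma_h\sim\sum_jh^{2j}\sigma_j .$$
By Step 1 and Lemma 1(c), its residual in (5) is $h^2g_h$ times an expression with the expansion
$$A_hB_h\sigma_h+\mathcal W\cosh(h\partial_T)A_h\big(\chi[F_h]+\hat K\sigma_h\big).\tag{15}$$

The coefficient of $h^{2j}$ is $(1+\mathcal W\hat K)\sigma_j$ plus terms containing only $F_0,\dots,F_j$ and $\sigma_0,\dots,\sigma_{j-1}$. These terms lie in $\mathscr S$ by Lemma 3(b). By Lemma 3(c), we can choose the $\sigma_j\in\mathscr S$ successively so that (15) vanishes to all orders. The leading equation says that $\psi=\psi_0+\sin^m\!R\,\hat K\sigma_0$ is the exact solution.

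The Taylor remainders are uniform, for two reasons. At cell centers $\mathcal W=O(h^{-2})$, which costs only a fixed power of $h$. Near $i^0$, the derivatives of $\chi[F_h]$ grow like powers of $(\pi-R)^{-1}$, while $\mathcal W=O((\pi-R)^\infty)$; there $\pi-R$ is comparable at the center and at all nodes of $A_h$. The residual is therefore $O(h^\infty)$.

*Step 3: the error.* By Lemma 3(a), $A_h\hat K\sigma_h=O(h^\infty)$ on $\mathcal I^-$. Lemma 2 then gives $\psi^\Delta=\psi^{\rm app}+O(h^\infty)$.

By Theorem 1, the free part of $\psi^{\rm app}$ contributes $(-1)^\ell f+O(h^\infty)$ to the radiation. The remaining part is $g_hA_h\hat K\sigma_h$. The coefficients of its expansion on $\mathcal I^+$ are derivatives of the $\hat K\sigma_j$, multiplied by smooth functions and powers of $\sin R$. They are flat at $i^0$ and $i^+$, hence Schwartz in $u$, and they are $O(h^\infty)$ at inactive nodes. This proves (12).

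We also have $g_h-\sin^mR=O(h^2)$ at active sites and $\sin^mR=O(h^2)$ at inactive ones. This gives the first estimate in (13), and the second for $R\le\pi/2$. For $R\ge\pi/2$, the free part is covered by Theorem 3 below with $\lambda=0$, whose proof does not use Theorem 2. ∎

### C. Semi-linear $|\phi|^{p-1}\phi$

We now allow arbitrary angular dependence. Let $\|\cdot\|_s$ be the $H^s(S^2)$ norm, with $s\ge2$. We evolve all harmonics $\ell\le\ell_{\max}$, where $N^\delta\le\ell_{\max}\le N/8$ for some fixed $\delta>0$. The nonlinearity is projected on the active harmonics.

**Theorem 3.** Let $p\ge3$ be odd, $\lambda$ real and $\mathcal V=0$. Suppose that the exact solution satisfies
$$\sup_{\mathcal D}\ \|\psi\|_s/\sin R<\infty\quad\text{for every }s.\tag{16}$$
Then, for every $s$ and all large $N$,
$$\max_{\mathcal I^+}\|\mathcal R^\Delta_+-\mathcal R_+\|_s\le C_s\Delta^2,\qquad\|\psi^\Delta-\psi\|_s\le\frac{C_s\Delta^2}{\sin R}\ \text{ on }\mathcal D .$$
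Condition (16) holds for all data if $\lambda=0$, or if $p=3$ and $\lambda>0$. In the other cases it holds for small data.

The statements about (16) are proved in Appendix C. The error estimate rests on the next lemma, proved in Appendix B. Put
$$\mu=\frac1{\sin R}+\frac1{\sin R'} .$$

**Lemma 4 (discrete Huygens principle).** Let $\ell\le N/8$ and $N>16$. Let $G$ be the entry of $G^{n-n'}$ connecting a cell of $\mathcal D$ to a later grid point of $\mathcal D$, with $G=0$ if either is inactive. Then $G=0$ unless the cell lies in $Q$. For cells in $Q$,
$$|G|\le C(1+\ell)^2,\qquad|G-P_\ell(z)|\le C(1+\ell)^6h^2\mu^2,$$
where $z$ and $\mu$ are evaluated at the cell center. For $\ell=0$, $G=1$ on $Q$.

*Proof of the error estimate.* The symbol $\lesssim$ denotes bounds that hold for every $s$, uniformly in $N$ and in the point. Multipliers growing polynomially in $\ell$ cost finitely many angular derivatives and preserve such bounds. For the discarded modes $\ell>\ell_{\max}$ we have $G=0$ and $1\le\ell^{2/\delta}h^2$, so Lemma 4 holds for them with a larger power of $\ell$.

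Let $\partial$ denote a derivative in the null coordinates. Let $\mathscr B$ be the class of functions with
$$\|\partial^jS\|_s\lesssim\sin^{1-j}R,\qquad j=0,1,2 .$$

On $Q$, the triangle relation (3) gives $\sin\tau\le\sin R+\sin R'$. Also, $\partial_Tz=-\sin\tau/(\sin R\sin R')$ and $\partial_Rz=\cot R'-z\cot R$. Consequently
$$|\partial^jP_\ell(z)|\lesssim(1+\ell)^{2j}\mu^j,\qquad|Q|\lesssim\sin R,\qquad\iint_Q\frac{dU'dV'}{\sin R'}\lesssim1 .\tag{17}$$
The first bound holds for $j\le2$, in primed or unprimed variables. The last also holds for the midpoint sum, because $Q$ contains at most $\min(k',N-k')$ cells with radial index $k'$.

*Step 1: regularity.* Extend the data by
$$\tilde f=f(V)\Big(\frac{V-U}{V+\pi}\Big)^4 .$$
Then $\|\partial^j\tilde f\|_s\lesssim\sin^{4-j}R$ for $j\le4$, and
$$\psi=\tilde f+KS,\qquad S=-\mathcal L\tilde f-\mathcal N(\psi).\tag{18}$$
By (16), $\|S\|_s\lesssim\sin R$.

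Differentiating (2) produces area integrals and integrals along the moving edges of $Q$, where $P_\ell(z)=\pm1$. By (17),
$$\|\partial KS\|_s\lesssim1+\iint_Q\mu\sin R'\lesssim1 .$$
Since $H^s$ is an algebra, $\|\partial S\|_s\lesssim1$ as well. A second differentiation gives
$$\|\partial^2KS\|_s\lesssim1+\sup_Q(\mu\sin R')+\iint_Q\mu^2\sin R'\lesssim\frac1{\sin R}.$$
Hence $\psi$ and $S$ belong to $\mathscr B$.

*Step 2: quadrature.* By the Bramble–Hilbert lemma, the midpoint error on a cell is at most $Ch^2$ times the integral of the second derivatives of the integrand. Together with Lemma 4, this gives
$$\|K_hS-KS\|_s\lesssim h^4\sum_{Q}\mu^2\|S\|+h^2\iint_Q\big(\mu^2\|S\|+\mu\|\partial S\|+\|\partial^2S\|\big),\tag{19}$$
with norms of higher index on the right. By (17), this is $O(h^2/\sin R)$.

On $\mathcal I^+$, the factor $1/\sin R$ can be removed. For $\ell=0$, only the last term of (19) occurs, and it is $O(h^2)$. Consider then the part of $S$ with $\ell\ge1$, and suppose that $\epsilon=\min(R,\pi-R)$ is small.

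For a point of $\mathcal I^+$, the rectangle $Q$ is the whole region (3). Both $K$ and $K_h$ therefore annihilate any source of the form $\bar S=c(R')\sin\tau$. For $K$, this is the identity $\int_{-1}^1P_\ell\,dz=0$. For $K_h$, it is $\sum_{n=1}^{N-1}[n]\,G^n=0$, which follows from Lemma 1(b) because $2\le\omega\le N-2$.

Let $T_*=T-R'$ if $R=\epsilon$, and $T_*=T-(\pi-R')$ if $R=\pi-\epsilon$. Choose
$$c(R')=\zeta\Big(\frac{\sin R'}{\epsilon}\Big)\,\frac{S(T_*,R')}{\sin R'},$$
where $\zeta$ is smooth, vanishes below $2$ and equals $1$ above $3$.

By (3), we have $|T'-T_*|\le\epsilon$ on $Q$, and $(T_*,R')\in Q$ on the support of $c$. Thus $\bar S$ obeys the bounds of $\mathscr B$ on $Q$. It equals $S$ at $T'=T_*$ whenever $\sin R'\ge3\epsilon$, so
$$\|S-\bar S\|_s\lesssim\min(\epsilon,\sin R').$$
Now $\mu^2\min(\epsilon,\sin R')\lesssim1/\epsilon+1/\sin R'$. Applying (19) to $S-\bar S$ and using (17) gives $O(h^2)$.

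*Step 3: consistency.* Let $\tilde f^\Delta$ be $\tilde f$ with its inactive and discarded harmonics removed. Inactive modes have $\sin R\le\ell h$, so $\tilde f^\Delta-\tilde f=O(h^2)$. Equation (6) gives, for active $k$,
$$w_{k\pm1/2}=1-\frac{\ell(\ell+1)h^2}{2\sin^2(R\pm h/2)}+O\Big(\frac{\ell^4h^4}{\sin^4R}\Big).$$
Since $\tilde f=O(\sin^4R)$, Taylor's theorem yields $h^{-2}\mathcal L_h\tilde f^\Delta=\mathcal L\tilde f+O(h^2)$ on the active modes.

Moreover, $\psi\in\mathscr B$ implies $\|\bar\psi-\psi\|_s\lesssim h^2/\sin R$ at cell centers. For $k=1$ and $k=N-1$, this uses only the Lipschitz bound. By Lemma 4 and (17), $K_h$ maps a source of this size to $O(h^2)$.

Define the defect $d$ by
$$\psi+d=\tilde f^\Delta+K_h\big[-h^{-2}\mathcal L_h\tilde f^\Delta-\mathcal N(\bar\psi)\big].$$
Comparison with (18) shows that $\|d\|_s\lesssim h^2/\sin R$ everywhere and $\|d\|_s\lesssim h^2$ on $\mathcal I^+$. Also $d=0$ at $k=0,N$.

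*Step 4: nonlinear stability.* The remainder $e=\psi^\Delta-\psi-d$ satisfies
$$e=-K_h\big[\mathcal N(\bar\psi+\bar d+\bar e)-\mathcal N(\bar\psi)\big].\tag{20}$$
Fix $s$, and assume inductively that $\|e\|_s\le\sin R$ at all earlier time levels. All arguments of $\mathcal N$, divided by $\sin R$, are then bounded in $H^s$. The bracket in (20) therefore has norm at most $C(h^2/\sin R+\|\bar e\|_s)$.

Put $\eta_n^2=h\sum_k\|e^n_k\|_s^2$. The bound (8) is uniform in $\ell$, so
$$\eta_n\le Ch\sum_{n'<n}(h^2+\eta_{n'}).$$
Gronwall's inequality gives $\eta_n\le Ch^2$. Hence $\|e\|_s\le Ch^{3/2}\le\sin h$ for small $h$, which closes the induction.

Finally, we insert these bounds in (20) and use Lemma 4 and (17):
$$\|e\|_{s-2}\le Ch^2\sum_Q\Big(\frac{h^2}{\sin R'}+\|\bar e\|_s\Big)\le Ch^2 .$$
Since $s$ is arbitrary, the theorem follows. ∎

## V. Conclusion and outlook

The order reduction on $\mathcal I^+$ found in [7] can be removed without changing the grid or resolving $i^0$ by a cylinder. With the weights (6), one stencil serves all multipoles. It is exact for the free scattering map and admits extrapolation to any order for the PT potential. It is also uniformly second order on $\mathcal I^+$ for large, nonspherical cubic waves.

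Some limitations remain:

- Within $O(\Delta)$ of $i^0$, our bound on the interior field is only first order, although this error does not reach $\mathcal I^+$. In the linear problem, (13) shows that replacing $\psi_0^\Delta$ by the integral (4) gives second order on the whole triangle.
- In the semi-linear problem, the interior bound also degenerates at the axis, and large data with $p\ge5$ require the hypothesis (16).
- The analysis assumes exact arithmetic and does not give numerical values for the constants.

Potentials with power-law tails, such as the Regge–Wheeler potential, are not covered and are the natural next case.

## Appendix A: Proof of Lemma 3

(a) The source $\sin^\ell\!R\,\sigma Y_\ell$ is smooth on $\mathbb R\times S^3$. So is its retarded solution, which has the same form. This gives smoothness in $(T,x)$, and causality gives the vanishing for $U\le-\pi$.

In (2), $Q$ lies in $V'\ge U$, and $\sigma$ is flat on $\mathcal I^+$. The solution is therefore $O((\pi-U)^\infty)$ on $\mathcal D$. Being smooth, it is flat at $i^+$.

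(b) The function $\chi[F]$ vanishes for $V\le-\pi$. It also vanishes for $U\ge\pi$, because $\sin\nu R/\sin R$ has degree less than $\ell$ in $x$ when $|\nu|\le\ell$. Hence it is flat at $i^\pm$. At $i^0$, its derivatives grow like powers of $(\pi-R)^{-1}\le Cr$.

By (11), every derivative of $\chi[F]$ or $\hat K\sigma$ is thus bounded on $\mathcal D$ by $(1+|t|)^{-j}$ times a power of $1+r$, for every $j$. Every derivative of $\mathcal W$ is bounded by a power of $\Omega^{-1}$ times a rapidly decreasing function of $r$. Since $\Omega^{-1}\le1+t^2+r^2$, the product is flat at $\Omega=0$.

(c) The map $\sigma\mapsto\Omega^{m+2}\sigma\,r^\ell Y_\ell$ identifies $\mathscr S$ with the Schwartz functions on $\mathbb R^{1+3}$ in this harmonic. After a Fourier transform in $t$, the operator $\mathcal W\hat K$ becomes $\mathcal V\mathsf R(\omega)$. Here $\mathsf R(\omega)$ has the kernel $e^{i\omega|\mathbf x-\mathbf y|}/(4\pi|\mathbf x-\mathbf y|)$.

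We use the standard weighted-space argument [15,16] on $L^2_a=\langle\mathbf x\rangle^{-a}L^2$. For $a>j+1/2$, the operator $\partial_\omega^j\,\mathcal V\mathsf R(\omega)$ is Hilbert–Schmidt, uniformly for real $\omega$. Agmon's estimate [15] states that
$$\|\mathsf R(\omega)\|_{L^2_a\to L^2_{-a}}\le C/|\omega|\qquad(a>1/2,\ |\omega|\ge1).$$

Suppose that $(1+\mathcal V\mathsf R(\omega))\sigma=0$. Then $y=\mathsf R(\omega)\sigma$ solves $(-\nabla^2+\mathcal V-\omega^2)y=0$. If $\omega\ne0$, the radial function $ry$ is regular at the origin and asymptotic to $c\,e^{i\omega r}$. Its Wronskian with its complex conjugate is constant, which forces $c=0$ and hence $y=0$. If $\omega=0$, integration by parts and $\mathcal V\ge0$ give $y=0$.

By the Fredholm alternative and Agmon's estimate, $(1+\mathcal V\mathsf R(\omega))^{-1}$ is uniformly bounded on $L^2_a$. Any given number of its $\omega$-derivatives are also bounded when $a$ is large. The solution for a Schwartz right-hand side therefore decreases rapidly in $\omega$, with all $\omega$-derivatives, in every $L_a^2$. Elliptic regularity for $-\nabla^2y=\omega^2y+\sigma$ supplies the spatial derivatives at the cost of powers of $\omega$. The solution is thus Schwartz. ∎

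## Appendix B: Proof of Lemma 4

The entry $G^n_{kk'}$ vanishes unless $n+k+k'$ is odd and $n>|k-k'|$. Lemma 1(b) gives
$$G^n_{kk'}=G^n_{N-k,N-k'}=(-1)^\ell G^{N-n}_{k,N-k'},\qquad G^{2N-n}=-G^n .$$
The first two symmetries preserve (3) and act in the same way on $P_\ell(z)$. Within $\mathcal D$ we have $n+k+k'<2N$, so the third reduces $n\ge N$ to the vanishing for $k+k'\le n\le N$. It therefore suffices to treat $n\le N/2$ and $k+k'\le N$. Only sites up to $3N/4$ then contribute, and no denominator below vanishes.

*Explicit formula.* Fix an active $k'$, and write $n=a+b+1$ and $k=k'+b-a$ with $a,b\ge0$. Put
$$G^n_{kk'}=\frac{\gamma_k}{\gamma_{k'}}\,\varrho,\qquad\gamma_k^2=\prod_{i=1}^\ell\frac{[k+i]}{[k-i]} .$$
Since $\gamma_{k+1}/\gamma_k=w_{k+1/2}$, the free stencil becomes
$$\delta\varrho:=\varrho_{\rm N}+\varrho_{\rm S}-\varrho_{\rm E}-\varrho_{\rm W}=-\frac{[\ell][\ell+1]}{[k][k+1]}\,\varrho_{\rm E}.\tag{B1}$$
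The corners $\mathrm{N,S,E,W}$ are $(a,b)$, $(a-1,b-1)$, $(a-1,b)$ and $(a,b-1)$.

We claim that $\varrho=0$ for $a\ge k'$. For $0\le a<k'$, we claim that $\varrho$ equals
$$\varrho_\ell=\sum_{j=0}^\ell c_jt_j,\qquad c_j=\prod_{i=0}^{j-1}\frac{[i][i+1]-[\ell][\ell+1]}{[i+1]^2},\qquad t_j=\prod_{i=1}^j\frac{[a+1-i][b+i]}{[k+i][k'-i]} .\tag{B2}$$

To check (B1), we use
$$[k][k+1]\,\delta t_j=[j]^2t_{j-1}({\rm E})-[j][j+1]\,t_j({\rm E}).\tag{B3}$$
After cancelling common factors and using $[k][k+1]-[j][j+1]=[k-j][k+j+1]$, this reduces to
$$[k]\big([a][b+j]+[a-j][b]\big)-[k-j][a-j][b+j]-[k+j][a][b]=[j]^2[k'-j].$$
The left side equals $[j]\big([a][k-b]-[a-j][k-b-j]\big)=[j]^2[a+k-b-j]$, as required. Multiplying (B3) by $c_j$ and summing proves (B1) for $\varrho_\ell$.

Now restrict $\varrho_\ell$ to the strip $0\le a<k'$, $b\ge0$, and extend it by zero. The stencil still holds on the three edges, apart from the unit source at $a=b=0$:

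- On $a=0$, we have $\varrho_\ell=1$.
- On $b=-1$, we have $\varrho_\ell=1$, so the omitted terms $\varrho_{\rm S}$ and $\varrho_{\rm W}$ cancel.
- On $a=k'$, we have $k=b$ and $\varrho_\ell$ is independent of $b$, so the omitted terms $\varrho_{\rm N}$ and $\varrho_{\rm W}$ cancel.

Since $w_{\ell+1/2}=0$ for $\ell\ge1$, the sites $1\le k\le\ell$ receive nothing from the others, and the function vanishes there. The claim follows by uniqueness. As $a<k'$ means $n<k+k'$, it proves the support statement and the case $\ell=0$.

*Comparison with $P_\ell$.* With $q=e^{2ih}$, Eq. (B2) reads
$$\varrho_\ell={}_4\phi_3\big(q^{-\ell},q^{\ell+1},q^{b+1},q^{-a};\,q,q^{k+1},q^{1-k'};\,q,q\big).$$
This is an Askey–Wilson polynomial in $\cos nh$, of $q$-Racah type. Its Legendre limit is an analog of Edmonds' formula for $6j$ symbols [17]. The three-term recurrence of these polynomials [11], [18, Eq. (14.1.4)] becomes
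$$2\big(\cos nh-\cos((k-k'+1)h)\big)\varrho_j=\alpha_j(\varrho_{j+1}-\varrho_j)-\alpha_j'(\varrho_j-\varrho_{j-1}),$$
$$\alpha_j=\frac{2\tan((j+1)h)\,[k+j+1][k'-j-1]}{[2j+1]},\qquad\alpha_j'=\frac{2\tan(jh)\,[k'+j][k-j]}{[2j+1]} .$$

Let $G_j$ be the Green function for the multipole $j\le\ell$. Restoring the factors $\gamma$ and using the product-to-sum formulas gives
$$[2j+1]\Big(\cos nh-\frac{\cos R\cos R'}{\cos jh\,\cos((j+1)h)}\Big)G_j=\Lambda_{j+1}G_{j+1}+\Lambda_jG_{j-1},\tag{B4}$$
$$\Lambda_j=\tan(jh)\sqrt{(\sin^2R-[j]^2)(\sin^2R'-[j]^2)} .$$

Suppose first that $(1+\ell)^2h\mu\le c_*$, a small constant. Solved for $G_{j+1}$, Eq. (B4) is Legendre's recurrence with errors $O((1+\ell)^2h^2\mu^2)$ in its coefficients.

Along any real solution of Legendre's recurrence with $|z|\le1$, the quantity $y_j^2-2zy_jy_{j-1}+y_{j-1}^2$ is nonincreasing. It also dominates $(y_j-zy_{j-1})^2$. A unit perturbation therefore grows at most linearly in $j$, and
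$$|G_\ell-P_\ell|\le C(1+\ell)^4h^2\mu^2\max_{j<\ell}|G_j| .$$
For small $c_*$, induction gives $|G_j|\le2$, and both estimates follow.

Suppose instead that $(1+\ell)^2h\mu>c_*$, which includes the inactive sites. By (8) and the symmetry of $G^n$,
$$|G|\le2N\min(\sin R,\sin R')\le\frac{4\pi}{h\mu}\le C(1+\ell)^2 .$$
Multiplying by $\big((1+\ell)^2h\mu/c_*\big)^2>1$ gives the second estimate as well. ∎

## Appendix C: Boundedness of the semi-linear solution

Finite-energy solutions of the cubic Goursat problem were constructed in [3]. Here we prove the pointwise bound (16).

Since $|P_\ell|\le1$, Eqs. (2) and (3) give
$$\frac{\|KS(T,R)\|_s}{\sin R}\le\int_{-\pi}^T\sup_{R'}\frac{\|S(T',R')\|_s}{\sin R'}\,dT' .$$
Picard iteration in (18) therefore yields a unique solution for as long as $\sup\|\psi\|_2/\sin R$ stays finite. The higher norms obey linear Gronwall inequalities, by the tame product estimate in $H^s$. This proves (16) for $\lambda=0$, and for data with $\sup\|\mathcal L\tilde f\|_2/\sin R$ and $\sup\|\tilde f\|_2/\sin R$ small.

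Now let $p=3$ and $\lambda>0$. Extend $\psi'=\psi-\tilde f$ to the cylinder as the retarded solution with the source $S$ of (18), cut off to $\mathcal D$. Define
$$\mathcal E=\int\Big(|\psi'_T|^2+|\psi'_R|^2+\frac{|\nabla_{S^2}\psi'|^2}{\sin^2R}\Big),\qquad\mathcal P=\frac\lambda2\int_{R<\pi-|T|}\frac{|\psi|^4}{\sin^2R},$$
where the integrals are over $R$ and $S^2$.

During its existence, $\psi$ is Lipschitz by Step 1 of Sec. IV C, so the energy identity applies. In $d(\mathcal E+\mathcal P)/dT$, the terms pairing $\mathcal N$ with $\psi'_T$ cancel. The boundary term is bounded by the data on $\mathcal I^-$ and is nonpositive on $\mathcal I^+$. Hölder's inequality then gives
$$\frac{d}{dT}(\mathcal E+\mathcal P)\le C\big(1+\mathcal E^{1/2}+\mathcal P^{3/4}\big),$$
so $\mathcal E$ is bounded.

Next, commute the equation with products $Z^\alpha$ of rotations. With $\varphi=\psi/\sin R$, the $L^2$ norm of $Z^\alpha\mathcal N$ is bounded by sums of products $\prod_{i=1}^3\|Z^{\alpha_i}\varphi\|_{L^6}$, with $|\alpha_1|+|\alpha_2|+|\alpha_3|=|\alpha|$. The embedding $H^1(S^3)\subset L^6$ controls these by the commuted energies, linearly in the highest one. Induction and Gronwall's inequality bound all of them.

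Since $\psi'$ vanishes at $R=0,\pi$, it follows that $\|\psi\|_s\lesssim\sin^{1/2}R$. Hence $\|\mathcal N(\psi)\|_s\lesssim\sin^{-1/2}R$. One side of $Q$ has length $O(\sin R)$, and $\sin^{-1/2}R'$ is uniformly integrable along the other. Equation (18) now gives $\|\psi\|_s\lesssim\sin R$, uniformly on the interval of existence. The solution is therefore global and satisfies (16). ∎
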